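# Dual operator systems and their C\*-envelopes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blecher and Magajna proved that an operator system X with an operator space predual has a weak\* homeomorphic unital completely isometric representation. We show that the representation can also be made multiplicative on any prescribed separable C\*-subalgebra of the injective envelope. If X is norm separable, or if its predual is separable and embeds isomorphically in an L-embedded space, the representation can be chosen to generate the C\*-envelope and to have the unique extension property. Some restriction is necessary: for a function system with predual isomorphic to C[0,1], no nonzero representation of the C\*-envelope is weak\* continuous on the system.

## 1. Introduction

A *dual unital operator space* is a unital operator space X, for example an operator system, which is also a dual operator space. We fix its predual E. Banach duals and adjoints are denoted by a prime, so X = E′. We write I(X) for the injective envelope, $C^*_e(X)\subseteq I(X)$ for the C\*-envelope, and "ucp" for unital completely positive.

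### Previous results

Blecher and Magajna [BM11] proved that a dual unital operator space has a unital completely isometric weak\* homeomorphism onto a weak\* closed subspace of some B(H). Lin and Todorov [LT] gave a version for modules over von Neumann algebras. Jia and Ng treated nonunital systems ([JN]; see also [NT]), and Blecher and Hay [BH] characterized the preduals. For operator algebras, the representation can be taken to be a homomorphism, by work of Le Merdy, Blecher and Magajna (see [BM05]).

These results do not give a representation generating the C\*-envelope. The representation in [BM11] is a direct sum of finite-dimensional maps, so it generates a residually finite-dimensional C\*-algebra. Sakai's theorem does not help, since neither I(X) nor $C^*_e(X)$ need have a predual [BM05].

In the other direction, Dritschel and McCullough [DM], Arveson [Ar], and Davidson and Kennedy [DK] constructed completely isometric representations with the unique extension property. These generate $C^*_e(X)$, but the constructions do not control weak\* continuity. The two theories cannot simply be applied in succession: a weak\* continuous state need not have a weak\* continuous maximal dilation, even when X is separable (Section 6).

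### New results

A Banach space F is *L-embedded* if there is a projection P of F″ onto F with
$$\|\beta\|=\|P\beta\|+\|\beta-P\beta\|\qquad(\beta\in F'').$$
Examples are reflexive spaces, preduals of von Neumann algebras, and $L^1/H^1_0$ [HWW, Chapter IV].

Call a subset S of X = E′ **tame** if it lies in the norm closed span of $\bigcup_m T_m'(F_m')$, for some sequence of bounded operators $T_m:E\to F_m$ with separable ranges and with each $F_m$ L-embedded. There are two basic examples.

- Every norm separable subset of X is tame: take $F_m=\mathbb C$.
- If E is separable and isomorphic to a subspace of an L-embedded space, then X itself is tame, by the Hahn–Banach theorem.

**Theorem A.** *Let X be a dual unital operator space. Let B ⊆ I(X) be a separable C\*-subalgebra and let S ⊆ X be tame. There is a unital complete isometry Φ: I(X) → B(H) such that:*

1. *Φ maps X weak\* homeomorphically onto a weak\* closed subspace;*
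2. *Φ is a \*-homomorphism on $C^*(B\cup S)$;*
3. *every ucp map I(X) → B(H) that agrees with Φ on X ∪ B agrees with Φ on $C^*(B\cup S)$.*

*If the predual is separable, H can be chosen separable.*

Theorem A has the same hypothesis on X as the Blecher–Magajna theorem, which corresponds to conclusion (1).

**Theorem B.** *Let X be a dual unital operator space. Suppose that X is norm separable, or that its predual is separable and isomorphic to a subspace of an L-embedded space. Then $C^*_e(X)$ has a faithful representation π on a separable Hilbert space which maps X weak\* homeomorphically onto a weak\* closed subspace. Moreover, π is the only ucp extension of $\pi|_X$ to $C^*_e(X)$.*

The extra hypothesis concerns only the Banach space isomorphism class of the predual. It holds for preduals isomorphic to $c_0$, $K(\ell_2)$, $L^1/H^1_0$, or any subspace of $L^1[0,1]$ or of the trace class on $\ell_2$.

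**Theorem C.** *There is a weak\* closed operator system X in a commutative von Neumann algebra, with predual isomorphic to C[0,1], such that no nonzero representation of $C^*_e(X)$ is weak\* continuous on X.*

Thus the restrictions on B and S in Theorem A cannot be dropped. Together with Milutin's theorem, Theorems B and C also give a dichotomy. For a compact metric space K, the conclusion of Theorem B holds for all X with predual isomorphic to C(K) **if and only if K is countable**.

We also prove a relative form of Theorem A, in which X need not contain the unit.

**Theorem D.** *Let W be a unital operator space, and let X ⊆ W be a subspace which is a dual Banach space. The following are equivalent.*

1. *For all n and $w\in M_n(W)$, the function $x\mapsto\|w+x\|$ on $M_n(X)$ is lower semicontinuous for entrywise weak\* convergence.*
2. *Some unital complete isometry W → B(H) is weak\* continuous on X.*
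3. *For every separable C\*-subalgebra B ⊆ I(W) and every tame S ⊆ X, some unital complete isometry I(W) → B(H) is weak\* continuous on X and is a \*-homomorphism on $C^*(B\cup S)$.*

In particular, a separable unital C\*-algebra W has a faithful representation that is weak\* continuous on X exactly when (1) holds.

To my knowledge, Theorem A(2)–(3) and Theorems B, C and D are new. The main step is to show that a Baire-generic weak\* continuous ucp map is maximal at any given element. Testing maximality one element and one vector at a time is an idea from [DM, Ar]. The use of the L-decomposition in Lemma 5 is inspired by Pfitzner [Pf].

## 2. Standard facts

We use the following facts; see [BLM, Pa].

- **Arveson's extension theorem.** A unital complete contraction from a unital subspace of a C\*-algebra A into B(H) extends to a ucp map on A.
- **Hamana's envelopes.** I(W) is a C\*-algebra containing W as a unital subspace. It is *essential*: a complete contraction on I(W) that is completely isometric on W is completely isometric. The C\*-subalgebra generated by W is $C^*_e(W)$. For every unital complete isometry r of W into a C\*-algebra, there is a \*-homomorphism $C^*(r(W))\to C^*_e(W)$ sending r(w) to w.
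- **Choi's theorem.** The multiplicative domain of a ucp map Ψ is
$$\{a:\ \Psi(a^*a)=\Psi(a)^*\Psi(a),\ \ \Psi(aa^*)=\Psi(a)\Psi(a)^*\}.$$
It is a C\*-algebra, and Ψ(ab) = Ψ(a)Ψ(b) whenever a or b lies in it.
- A weak\* continuous operator between dual Banach spaces that is bounded below is a weak\* homeomorphism onto a weak\* closed subspace.
- The matrix norms of a dual operator space are weak\* lower semicontinuous.

A bounded linear map into B(H), defined on a space containing X = E′, is called **X-normal** if its restriction to X is weak\* continuous. Since E is norm closed in X′, it suffices that all its matrix entries in one orthonormal basis restrict to elements of E. In particular, direct sums of X-normal contractions are X-normal.

## 3. A first embedding

**Lemma 1.** *Under condition (1) of Theorem D, the algebra A = I(W) has an X-normal unital complete isometry into some B(H).*

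*Proof.* Fix $w\in M_n(W)$ of norm one and ε > 0. Put m = 2n and
$$v=\begin{pmatrix}0&2w\\0&0\end{pmatrix}.$$
For $a\in M_m(A)$, let p(a) be the largest point of the spectrum of Re a. Then p is sublinear and 1-Lipschitz, and p(v) = 1. Expanding $(t+a)^*(t+a)$ gives
$$p(a)\le\|t+a\|-t\le p(a)+\frac{\|a\|^2}{2t}\qquad(t>0).$$

Hence the convex function $x\mapsto p(v+x)$ on $M_m(X)$ is, on bounded sets, a uniform limit of weak\* lower semicontinuous functions. By the Krein–Smulian theorem its sublevel sets are weak\* closed. Separating (0, 1−ε) from its epigraph, we obtain a weak\* continuous linear functional e such that
$$p(v+x)\ge 1-\varepsilon+\operatorname{Re}e(x)\qquad(x\in M_m(X)).$$

Define
$$q(a)=\inf\{p(a+x)-\operatorname{Re}e(x):x\in M_m(X)\}.$$
Then $q(a)\ge1-\varepsilon-\|a-v\|$, so q is finite and sublinear. Also q ≤ p, and q ≤ Re e on $M_m(X)$. The Hahn–Banach theorem gives a linear functional ρ on $M_m(A)$ with Re ρ ≤ q and Re ρ(v) = q(v) ≥ 1−ε.

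The inequality Re ρ ≤ p gives ‖ρ‖ ≤ 1 and Re ρ(1) ≥ 1, so ρ is a state. The inequality Re ρ ≤ Re e on the subspace $M_m(X)$ gives ρ = e there.

By the GNS construction,
$$\rho([a_{ij}])=\sum_{i,j}\langle\sigma(a_{ij})\xi_j,\xi_i\rangle$$
for a unital representation σ of A and vectors with $\sum\|\xi_i\|^2=1$. Let φ be the compression of σ to the span of the $\xi_i$. It is an X-normal ucp map, and
$$\|\varphi_n(w)\|=\|\varphi_m(\operatorname{Re}v)\|\ge\operatorname{Re}\rho(v)\ge1-\varepsilon.$$
The direct sum of these maps over all n, w and ε is completely isometric on W. By essentiality it is completely isometric on A. ∎

## 4. Generic X-normal maps are maximal

Throughout this section, A is a unital C\*-algebra containing X = E′, and $\Lambda:A\to B(H_0)$ is an X-normal unital complete isometry. Fix a sequence $(b_l)$ in A. Let Y be the operator system spanned algebraically by 1, X, the $b_l$, and their adjoints.

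A **dilation** of a ucp map Φ: Y → B(H) will mean a unital representation π of A, on a Hilbert space containing H, whose compression to H agrees with Φ on Y. Say that Φ is **maximal at** y ∈ Y if H reduces π(y) for every dilation π.

By Stinespring's theorem, this is equivalent to y lying in the multiplicative domain of every ucp extension of Φ to A. The elements at which Φ is maximal therefore form a relatively norm closed subspace of Y.

A direct sum Φ of maps maximal at y is maximal at y. Indeed, for any ucp extension Ψ, the positive operator $\Psi(y^*y)-\Phi(y)^*\Phi(y)$ has zero diagonal blocks, so it vanishes. The same holds for $y^*$.

Let $(e_i)$ be the standard basis of $\ell_2$, and write $\Phi_{ij}(a)=\langle\Phi(a)e_j,e_i\rangle$. Let $\mathcal N$ be the set of X-normal ucp maps $Y\to B(\ell_2)$. Give it the topology defined by the increasing pseudometrics
$$d_n(\Phi,\Theta)=\max_{i,j,l\le n}\Big(\big\|(\Phi_{ij}-\Theta_{ij})|_X\big\|+\big|\Phi_{ij}(b_l)-\Theta_{ij}(b_l)\big|\Big).$$

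For a Cauchy sequence, each entry converges pointwise on Y and in norm on X. The limit is again an X-normal ucp map. So $\mathcal N$ is **completely metrizable**, and it is separable if E is. Each function $\Phi\mapsto\Phi_{ij}(y)$, for y ∈ Y, is continuous on $\mathcal N$.

**Lemma 2.** *Every ucp map $\Psi:A\to B(\ell_2)$ is the limit of a net of X-normal ucp maps, in the sense of pointwise convergence of each entry on A.*

*Proof.* Fix m and let $\psi:A\to M_m$ be the upper left corner of Ψ. Extend $\psi\circ\Lambda^{-1}$ to a ucp map $\theta:B(H_0)\to M_m$.

Completely positive maps θ into $M_m$ correspond to positive functionals $[a_{ij}]\mapsto\sum\theta(a_{ij})_{ij}$ on $M_m(B(H_0))$. Normal positive functionals are weak\* dense among all positive functionals. Hence θ is a pointwise limit of normal completely positive maps $\theta_\lambda$. Eventually $\theta_\lambda(1)$ is invertible, and conjugating by $\theta_\lambda(1)^{-1/2}$ makes these maps unital.

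Choose an X-normal state ω on A. The maps $(\theta_\lambda\circ\Lambda)\oplus\omega(\cdot)1$ approximate the entries of Ψ with i, j ≤ m. Since m is arbitrary, the lemma follows. ∎

The next lemma allows an arbitrary dilation to be imitated by small perturbations that remain X-normal.

**Lemma 3.** *Let $U\subseteq\mathcal N$ be open, and let π be a dilation of some Φ ∈ U. Then for all y ∈ Y and all k,*
$$\|\pi(y)e_k\|\le\sup_{\Theta\in U}\|\Theta(y)e_k\|.$$

*Proof.* Choose n ≥ k and r > 0 with $\{\Theta\in\mathcal N:d_n(\Theta,\Phi)<r\}\subseteq U$. Let K be the Hilbert space of π. Choose an isometry $V:\ell_2\to K$ such that $Ve_i=e_i$ for i ≤ n and
$$\pi(y)e_k\in\operatorname{span}\{Ve_1,\dots,Ve_{n+1}\}.$$
Put $\Psi=V^*\pi(\cdot)V$. Then $\Psi_{ij}=\Phi_{ij}$ on Y for i, j ≤ n. There is also a unit vector $\zeta\in\operatorname{span}\{e_1,\dots,e_{n+1}\}$ with $\langle\Psi(y)e_k,\zeta\rangle=\|\pi(y)e_k\|$.

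Fix $c<\|\pi(y)e_k\|$. Let C be the convex set of X-normal ucp maps $\Theta:A\to B(\ell_2)$ satisfying
$$\operatorname{Re}\langle\Theta(y)e_k,\zeta\rangle>c.$$
By Lemma 2, Ψ is an entrywise limit of a net in C. Consider the affine map
$$R(\Theta)=\Big((\Theta_{ij}|_X)_{i,j\le n},\ (\Theta_{ij}(b_l))_{i,j,l\le n}\Big)\in E^{n^2}\oplus\mathbb C^{n^3}.$$

The point R(Φ) belongs to this Banach space because Φ is X-normal. Pointwise convergence on X is weak convergence in E, so R(Φ) lies in the weak closure of R(C). By Mazur's theorem it lies in the norm closure. Thus some Θ ∈ C satisfies $d_n(\Theta|_Y,\Phi)<r$. Then $\Theta|_Y\in U$ and $\|\Theta(y)e_k\|>c$. ∎

**Lemma 4.** *For each y ∈ Y, the maps maximal at y form a residual subset of $\mathcal N$.*

*Proof.* The bounded function $\Phi\mapsto\|\Phi(y)e_k\|$ is a supremum of continuous functions. It is therefore lower semicontinuous, and its points of continuity form a residual set.

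At such a point Φ, Lemma 3 gives $\|\pi(y)e_k\|\le\|\Phi(y)e_k\|$ for every dilation π. Since $\Phi(y)e_k$ is the projection of $\pi(y)e_k$ onto $\ell_2$, we get $\pi(y)e_k\in\ell_2$. Now intersect these residual sets over all k, for both y and $y^*$. ∎

Lemma 4 handles countably many elements at once. The next lemma handles certain nonseparable sets.

**Lemma 5.** *Let F be L-embedded, let T: E → F be a bounded operator with separable range, and put j = T′: F′ → X. The maps maximal at every point of j(F′) form a residual subset of $\mathcal N$.*

*Proof.* Let P: F″ → F be the L-projection. Fix k and δ > 0. Let $Z_{k,\delta}$ be the set of $\Phi\in\mathcal N$ admitting a dilation π and a unit vector η for which the functional
$$\alpha(u)=\langle\pi(ju)e_k,\eta\rangle\qquad(u\in F')\tag{4.1}$$
satisfies ‖α − Pα‖ > δ.

*Step 1: $Z_{k,\delta}$ is nowhere dense.* Suppose that it is dense in a nonempty open set U. Call $(u_1,\dots,u_N)\in(F')^N$ *admissible* if $\|\sum\epsilon_iu_i\|\le1$ for all signs $\epsilon_i=\pm1$. We show by induction that for every N there is an admissible tuple for which the open set
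$$U(u_1,\dots,u_N)=\{\Phi\in U:\|\Phi(ju_i)e_k\|>\delta\text{ for all }i\le N\}$$
is nonempty. This is impossible for large N, since averaging over signs gives
$$N\delta^2\le\sum_i\|\Phi(ju_i)e_k\|^2
=2^{-N}\sum_\epsilon\Big\|\Phi\Big(j\sum_i\epsilon_iu_i\Big)e_k\Big\|^2\le\|j\|^2.$$

The case N = 0 is trivial. Given $u_1,\dots,u_N$, choose $\Phi\in U(u_1,\dots,u_N)\cap Z_{k,\delta}$, with corresponding π and α. Choose z in the unit ball of F′ with |(α − Pα)(z)| > δ. Choose unit vectors $\zeta_i$ such that the functionals
$$\beta_i(u)=\langle\Phi(ju)e_k,\zeta_i\rangle$$
satisfy $|\beta_i(u_i)|>\delta$. Since Φ is X-normal, each $\beta_i$ belongs to F.

Define elements of F‴ by
$$\hat u_i(\beta)=(P\beta)(u_i)\quad(i\le N),\qquad
\hat u_{N+1}(\beta)=(\beta-P\beta)(z).$$
For all signs and all β ∈ F″,
$$\Big|\sum_{i\le N+1}\epsilon_i\hat u_i(\beta)\Big|\le\|P\beta\|+\|\beta-P\beta\|=\|\beta\|.$$
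Moreover, $|\hat u_i(\beta_i)|>\delta$ for i ≤ N, and $|\hat u_{N+1}(\alpha)|>\delta$.

Give $(F')^{N+1}$ the norm $\max_\epsilon\|\sum\epsilon_iu_i\|$. This norm is induced by an embedding into a finite $\ell_\infty$-sum of copies of F′. Taking second adjoints shows that the bidual norm on $(F''')^{N+1}$ has the same formula. Goldstine's theorem therefore gives an admissible tuple $(v_1,\dots,v_{N+1})$ in F′ with
$$|\beta_i(v_i)|>\delta\quad(i\le N),\qquad|\alpha(v_{N+1})|>\delta.$$
Thus $\Phi\in U(v_1,\dots,v_N)$ and $\|\pi(jv_{N+1})e_k\|>\delta$. Lemma 3, applied to the open set $U(v_1,\dots,v_N)$, shows that $U(v_1,\dots,v_{N+1})$ is nonempty. This completes the induction.

Define $Z^\dagger_{k,\delta}$ in the same way, with $\alpha(u)=\langle\pi(ju)\eta,e_k\rangle$. The same proof shows that it is nowhere dense, using $\|\Phi((ju_i)^*)e_k\|$ and $\beta_i(u)=\langle\Phi(ju)\zeta_i,e_k\rangle$.

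*Step 2.* Choose a countable set Q ⊆ F′ separating the points of the separable space $F_0=\overline{T(E)}$. By Lemma 4 and Step 1, a residual set of Φ are maximal on j(Q) and lie outside all the sets $Z_{k,1/m}$ and $Z^\dagger_{k,1/m}$.

Take such a Φ, a dilation π, and a unit vector η orthogonal to $\ell_2$. For each k, the functional α in (4.1) satisfies α = Pα, so it belongs to F. It annihilates $\ker j=F_0^\perp$, so it belongs to $F_0$. It vanishes on Q, because Φ is maximal on j(Q). Hence α = 0.

The same argument gives $\langle\pi(ju)\eta,e_k\rangle=0$ for all u and k. Therefore $\ell_2$ reduces π(ju) for every u ∈ F′. ∎

**Proposition 6.** *Let S ⊆ X be tame. There is an X-normal unital complete isometry Φ: Y → B(H) that is maximal on S and at every $b_l$. If E is separable, H can be chosen separable.*

*Proof.* By Lemmas 4 and 5 and Baire's theorem, the maps with the required maximality form a dense subset $\mathcal G$ of $\mathcal N$. If E is separable, replace $\mathcal G$ by a countable dense subset of it.

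Let $y\in M_n(Y)$ and c < ‖y‖. Compressing a faithful infinite-dimensional representation of A gives a ucp map $\Psi:A\to B(\ell_2)$ with $\|\Psi_n(y)\|>c$. By Lemma 2, the open set $\{\Theta\in\mathcal N:\|\Theta_n(y)\|>c\}$ is nonempty, so it meets $\mathcal G$.

Hence the direct sum of the maps in $\mathcal G$ is completely isometric. Direct sums preserve X-normality and maximality. ∎

## 5. Proofs of Theorems A, B and D

**Proof of Theorem A.** Condition (1) of Theorem D holds for W = X. By Lemma 1, Section 4 applies to A = I(X). Take $(b_l)$ dense in B, and extend the map of Proposition 6 to a ucp map Φ on I(X).

By essentiality, Φ is a complete isometry. It is X-normal, which gives (1). Every ucp map agreeing with Φ on X ∪ B agrees with it on Y. Such a map therefore has B ∪ S in its multiplicative domain. This proves (2) and (3). The assertion about H is part of Proposition 6. ∎

**Proof of Theorem B.** In either case E is separable and X is tame. Apply Theorem A with S = X and B = ℂ1, and let π be the restriction of Φ to $C^*_e(X)$. Any ucp extension of $\pi|_X$ to $C^*_e(X)$ extends further to I(X), so it equals π by (3). ∎

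**Proof of Theorem D.** The implications (3) ⇒ (2) ⇒ (1) are immediate. Assume (1). By Lemma 1, Section 4 applies to A = I(W).

For each finite set $W_0\subseteq W$, apply Proposition 6 with a sequence $(b_l)$ listing $W_0$ and a dense subset of B. Extend the resulting map to a ucp map on A. The direct sum over all $W_0$ is X-normal and has B ∪ S in its multiplicative domain. It is completely isometric on W, and hence on A. ∎

The following consequence shows that, for separable preduals, Theorem A is compatible with the representation theorem for unital dual operator algebras. In part (a), the case of everywhere defined one-sided multipliers is due to [BM05].

**Corollary 7.** *Let X be a dual unital operator space.*

(a) *Let $\Gamma x=\sum_{i=1}^r a_ixc_i$ with $a_i,c_i\in I(X)$. Then {x ∈ X : Γx ∈ X} is weak\* closed, and Γ is weak\* continuous on it.*

(b) *If the predual is separable, Φ in Theorem A can be chosen so that Φ(ax) = Φ(a)Φ(x) whenever a, x ∈ X and aX ⊆ X. In particular, if X is a unital operator algebra, then $\Phi|_X$ is a homomorphism.*

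*Proof.* (a) Apply Theorem A with B containing all the $a_i$ and $c_i$. Then
$$\Phi(\Gamma x)=\sum_i\Phi(a_i)\Phi(x)\Phi(c_i)$$
depends weak\* continuously on x. Since Φ is injective, Γx ∈ X exactly when this operator lies in Φ(X). Both assertions follow from Theorem A(1).

(b) Since E is separable, the set M = {a ∈ X : aX ⊆ X} has a countable weak\* dense subset. Add this subset to S. For fixed x, the desired identity then holds for a in a weak\* dense subset of M. Both sides are weak\* continuous in a ∈ M by (a), so it holds on M. Finally, a unital operator algebra is a subalgebra of its C\*-envelope [BLM, Section 4.3]. ∎

## 6. Proof of Theorem C

The obstruction is that every probability measure on [0,1] gives positive mass to some closed nowhere dense set. This is also the fact behind Dixmier's example of a commutative AW\*-algebra without normal states.

**Construction.** Let L be the compact metric space of nonempty closed subsets of [0,1], with the Hausdorff metric $d_H$. Put
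$$\Omega=\{(s,f)\in[0,1]\times C(L,\mathbb R):\ \|f\|\le2,\ \text{ and }\ |f(t)|\le1\text{ whenever }s\in t\}.$$
With M(L) = C(L)′, define $J:\mathbb C^2\oplus M(L)\to\ell_\infty(\Omega)$ by
$$J(a,b,\mu)(s,f)=a+bs+\int_L f\,d\mu.$$

The map J is bounded and weak\* continuous. It is bounded below, because Ω contains every (s,f) with f real and ‖f‖ ≤ 1. Its range X is therefore a weak\* closed operator system. The predual is isomorphic to $\mathbb C^2\oplus C(L)$, and hence to C[0,1] by Milutin's theorem.

The system X contains the selfadjoint elements
$$h(s,f)=s,\qquad y_t(s,f)=f(t)\quad(t\in L),$$
and $t\mapsto y_t$ is weak\* continuous. We have 0 ≤ h ≤ 1. If g: [0,1] → [0,1] is continuous and vanishes outside t, the definition of Ω gives
$$\|y_t\,g(h)\|\le1.\tag{6.1}$$
This holds in $C^*(X)\subseteq\ell_\infty(\Omega)$, and hence in its quotient $C^*_e(X)$.

**Lemma 8.** *If $t_0\in L$ is nowhere dense in [0,1], then $y_{t_0}^2=4$ in $C^*_e(X)$.*

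*Proof.* Let $\Omega_0=\{(s,f)\in\Omega:|f(t_0)|=2\}$. We show that restriction to $\Omega_0$ is isometric on X. An isometry between subspaces of commutative C\*-algebras is a complete isometry. Since $y_{t_0}^2=4$ on $\Omega_0$, the lemma then follows from the universal property of $C^*_e(X)$.

Every element of X is the restriction of a norm continuous affine function on $\mathbb R\times C(L,\mathbb R)$. It therefore suffices to show that Ω lies in the norm closed convex hull of $\Omega_0$.

First let (s,f) ∈ Ω with $s\notin t_0$. The set {t : s ∉ t} is an open neighbourhood of $t_0$ in L. For large n, the function
$$\chi_n(t)=\max\{0,\,1-n\,d_H(t,t_0)\}$$
vanishes outside it. Put $f_n^\pm=(1-\chi_n)f\pm2\chi_n$. Then $(s,f_n^\pm)\in\Omega_0$. Choose λ ∈ [0,1] with $f(t_0)=2\lambda-2(1-\lambda)$. We have
$$\lambda f_n^++(1-\lambda)f_n^-=f+\chi_n\,(f(t_0)-f)\longrightarrow f$$
uniformly. So (s,f) lies in the closed convex hull of $\Omega_0$.

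Now let (s,f) ∈ Ω be arbitrary, and let 0 < c < 1. No member of the compact set $L_c=\{t:c|f(t)|\ge1\}$ contains s. Since t ↦ dist(s,t) is continuous, there is γ > 0 with dist(s,t) ≥ γ for all $t\in L_c$. Hence $(s_1,cf)\in\Omega$ whenever $s_1\in[0,1]$ and $|s_1-s|<\gamma$. As $t_0$ is nowhere dense, we can take $s_1\notin t_0$ arbitrarily close to s. Letting c → 1 shows that (s,f) is a limit of points of the kind already treated. ∎

**Conclusion of the proof.** Suppose that π is a nonzero representation of $C^*_e(X)$ that is weak\* continuous on X. We may assume that π is unital. Let G be the spectral measure of π(h) on [0,1].

Let t ∈ L be nowhere dense, and put
$$t_n=\{s\in[0,1]:\operatorname{dist}(s,t)\le1/n\},\qquad
g_n(s)=\max\{0,\,1-n\operatorname{dist}(s,t)\}.$$
The function $g_n$ equals 1 on t and vanishes outside $t_n$. By (6.1),
$$\|\pi(y_{t_n})G(t)\|=\|\pi(y_{t_n}g_n(h))G(t)\|\le1.$$
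Since $t_n\to t$ in L, weak\* continuity gives $\|\pi(y_t)G(t)\|\le1$. But $\pi(y_t)/2$ is unitary by Lemma 8. So the projection G(t) has norm at most 1/2, and G(t) = 0.

For any unit vector ξ, the probability measure ⟨G(·)ξ, ξ⟩ therefore vanishes on all closed nowhere dense sets. In particular it has no atoms, so some open neighbourhood of the rationals has measure less than 1/2. The complement of that neighbourhood is closed, nowhere dense, and of positive measure. This contradiction proves Theorem C. ∎

**Remark (maximal dilations can lose weak\* continuity).** Take t = {0} and $t_n=[0,1/n]$, and put $L_0=\{t,t_1,t_2,\dots\}$. The system $X_0=J(\mathbb C^2\oplus M(L_0))$ is weak\* closed and norm separable. The argument above applies to $X_0$. It shows that G({0}) = 0 for every $X_0$-normal unital representation of $C^*_e(X_0)$.

Evaluation at (0,0) ∈ Ω is a weak\* continuous state that vanishes at h, so it is not a vector state of any such representation. Maximal ucp maps extend to representations of the C\*-envelope [DM, Ar]. Hence this state has no weak\* continuous maximal dilation, although Theorem B applies to $X_0$. This is why Lemma 3 perturbs the given map.
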